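\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[total={17cm,22cm},top=2.5cm,left=2.3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\lip}{Lip}

\begin{document}

\title[$C^{1,\omega}$ extension by suprema of smooth functions]{$C^{1,\omega}$ extension of $1$-jets on Hilbert spaces\\ by suprema of smooth functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Azagra and Mudarra on $C^{1,\omega}$ extension of $1$-jets from arbitrary subsets of a Hilbert space, with the same or slightly better constants. The extension is the supremum of all functions that obey a prescribed Taylor estimate and lie below the natural upper barriers. We check directly that this supremum obeys the same estimate, so no theory of paraconvex or semiconvex functions is needed. The smoothness of the barriers follows from the fact that the projection onto a ball is $1$-Lipschitz. The superreflexive, bounded and Lipschitz versions of the theorem are recovered as well.
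\end{abstract}

\maketitle

\section{Introduction and main results}

In what follows $\omega:[0,\infty)\to[0,\infty)$ is a \emph{modulus}: a continuous, concave, nondecreasing function which vanishes at $0$ and only there. We write
$$
\varphi(t)=\int_0^t\omega(s)\,ds .
$$
A $1$-jet on a nonempty subset $E$ of a real Banach space $X$ is a pair $(f,G):E\to\R\times X^*$. We associate with it the affine functions
$$
P_y(x):=f(y)+\langle G(y),x-y\rangle,\qquad y\in E,\ x\in X,
$$
and we let $M_\omega(G)$ be the least $L\in[0,\infty]$ with $\|G(y)-G(z)\|_*\le L\,\omega(\|y-z\|)$ for all distinct $y,z\in E$. The class $C^{1,\omega}(X)$ consists of the Fr\'echet differentiable functions $F:X\to\R$ with $M_\omega(DF)<\infty$. Such an $F$ \emph{extends} the jet if $(F,DF)=(f,G)$ on $E$. In a Hilbert space we write $|\cdot|$ for the norm and $\nabla F$ for $DF$.

For $X=\R^n$, the jets that have a $C^{1,\omega}$ extension are described by the Whitney--Glaeser theorem \cite{Whitney,Glaeser}, whose classical proof gives constants that grow with $n$. For $\omega(t)=t$, Wells \cite{Wells} and Le Gruyer \cite{LeGruyer} obtained extensions with optimal constant in every Hilbert space, and explicit formulas were found in \cite{ALM,DHLL}. Azagra and Mudarra \cite{AM} solved the problem in Hilbert spaces for general moduli. Their criterion is the finiteness of $A(f,G)$, the infimum of the numbers $M\geq 0$ such that
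\begin{equation}\label{A}
P_z(x)-P_y(x)\le M\varphi(\|x-y\|)+M\varphi(\|x-z\|)\qquad\text{for all } x\in X,\ y,z\in E.
\end{equation}
For a differentiable $F:X\to\R$, the number $A(F,DF)$ is computed with $E=X$.

Our purpose is to give a simpler proof of their theorem. It uses a single class of functions.

\begin{definition}
Let $\theta:[0,\infty)\to[0,\infty)$ be nondecreasing, with $\theta(t)=o(t)$ as $t\to0^+$. We denote by $\cS_\theta$ the set of Fr\'echet differentiable functions $u:X\to\R$ such that
$$
|u(x+h)-u(x)-\langle Du(x),h\rangle|\le\theta(\|h\|)\qquad\text{for all } x,h\in X.
$$
\end{definition}

Apart from the formula for $F$, the following statement is the main result of \cite{AM}, namely Theorem 1.6 there, together with its H\"older refinement, Theorem 1.7.

\begin{theorem}\label{main}
A $1$-jet $(f,G)$ on a nonempty subset $E$ of a Hilbert space $X$ has an extension in $C^{1,\omega}(X)$ if and only if $A(f,G)<\infty$. In that case, let $M:=A(f,G)$ and $\theta(t):=4M\varphi(t/2)$. Then
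\begin{equation}\label{F}
F(x):=\sup\bigl\{u(x)\,:\,u\in\cS_\theta,\ \ u\le P_y+M\varphi(|\cdot-y|)\ \text{ for all } y\in E\bigr\}
\end{equation}
is such an extension, it belongs to $\cS_\theta$, and
$$
A(F,\nabla F)\le 2A(f,G).
$$
If $\omega(t)=t^\alpha$ with $0<\alpha\le1$, then $A(F,\nabla F)\le 2^{1-\alpha}A(f,G)$.
\end{theorem}

The paper \cite{AM} also bounds $M_\omega(\nabla F)$, and it considers the intrinsic condition
\begin{equation}\label{W}
f(z)\le f(y)+\tfrac12\langle G(y)+G(z),z-y\rangle+M\varphi(\|y-z\|)-2M\varphi^*\Bigl(\frac{\|G(y)-G(z)\|_*}{2M}\Bigr),\quad y,z\in E, \tag{$W^{1,\omega}$}
\end{equation}
where $M>0$ and $\varphi^*(s)=\sup_{t\ge0}\{st-\varphi(t)\}$. We recover these results too.

\begin{corollary}\label{cor}
Let $X$ be a Hilbert space.
\begin{enumerate}
\item The function \eqref{F} satisfies $|\nabla F(y)-\nabla F(z)|\le \frac{16}{\sqrt{15}}\,A(f,G)\,\omega\bigl(\frac{|y-z|}{2}\bigr)$ for all $y,z\in X$.
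\item If $\omega(t)=t^\alpha$, it satisfies $M_\omega(\nabla F)\le\frac{2^{2-2\alpha}}{\sqrt{1+\alpha}}\bigl(1+\frac1\alpha\bigr)^{\alpha/2}A(f,G)$.
\item A jet has an extension $F\in C^{1,\omega}(X)$ if and only if it satisfies \eqref{W} for some $M>0$, and then one can take $M_\omega(\nabla F)\le\frac{32}{\sqrt{15}}M$.
\end{enumerate}
\end{corollary}

This contains \cite[Theorems 1.3 and 1.5, Corollary 1.8]{AM}, where (1) appears with $\omega(|y-z|)$ and (3) with the larger constant $16/\sqrt3$.

By Pisier's theorem \cite{Pisier}, a superreflexive space can be renormed so that, for some $\alpha\in(0,1]$ and $C>0$,
\begin{equation}\label{smooth}
\lambda\|x\|^{1+\alpha}+(1-\lambda)\|y\|^{1+\alpha}-\|\lambda x+(1-\lambda)y\|^{1+\alpha}\le\lambda(1-\lambda)2^{-\alpha}C\|x-y\|^{1+\alpha}
\end{equation}
for all $x,y\in X$ and $\lambda\in[0,1]$. Our proof applies to such norms as well.

\begin{theorem}\label{super}
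Let $X$ be a Banach space satisfying \eqref{smooth}, and assume that $\omega(t)/t^\alpha$ is nonincreasing. A $1$-jet $(f,G)$ has an extension $F\in C^{1,\omega}(X)$ if and only if $A(f,G)<\infty$, and also if and only if \eqref{W} holds for some $M>0$. One can take $M_\omega(DF)\le 9C\,A(f,G)$ under the first condition, and $M_\omega(DF)\le36CM$ under the second.
\end{theorem}

Since $3^{1+\alpha}/(1+\alpha)\ge3$, this contains \cite[Theorems 1.9 and 1.10]{AM}.

\medskip

We now compare the method with the earlier ones. The proof in \cite{AM} has three steps.
\begin{enumerate}
\item[(a)] The function $-\varphi(|\cdot|)$ is strongly paraconvex. This is deduced from a uniform convexity theorem of Vladimirov, Nesterov and Chekanov \cite{VNC} and a duality theorem for Fenchel conjugates.
\item[(b)] The paraconvex envelope of the upper barriers is paraconvex, and so is its negative.
\item[(c)] A continuous function with these two properties is differentiable, with a Taylor estimate. One must construct its directional derivatives and prove that they are linear and bounded \cite[Proposition 2.6]{AM}.
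\end{enumerate}
The shortest treatment known to us is that of Johanis, Kry\v stof and Zaj\'\i\v cek \cite{JKZ}, who prove a qualitative version of the theorem. They quote a lemma of Duda and Zaj\'\i\v cek \cite{DZ} for (a), and Kry\v stof's insertion theorem \cite{Krystof}, which predates \cite{AM}, for (b) and (c). Step (c) then rests on Rolewicz's subdifferentiability theorem for paraconvex functions; see \cite[Lemma 2.4]{KZ}.

In our proof step (c) disappears. The competitors in \eqref{F} are already differentiable, and a weak limit of their gradients along a maximizing sequence gives the Taylor estimate for $F$ from below. A comparison with an average of two translated competitors gives the estimate from above, with the same vector (Lemma \ref{envelope}). Step (a) is replaced by the remark that the gradient of $\varphi(|\cdot|)$ agrees, at any two given points, with a positive combination of projections onto balls (Lemma \ref{kernel}). This one computation produces both constants $2$ and $2^{1-\alpha}$. Beyond calculus, the proof of Theorem \ref{main} uses only weak compactness of balls and the nonexpansiveness of these projections.

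Several ingredients are borrowed. The barriers $P_y\pm M\varphi(|\cdot-y|)$ and the device of averaging two translates come from \cite[Theorem 3.2 and Lemma 3.4]{AM}. The closest precedent for \eqref{F} is \cite[Theorem 3.7]{AM}, where a supremum of special smooth functions is shown to be smooth by way of (a) and (c). The passage from Taylor estimates to gradient estimates is that of \cite[Proposition 3.1]{AM}. Writing a concave function as a mixture of the functions $\min\{t,r\}$ is classical, and Pinelis \cite{Pinelis} used it for closely related inequalities of von Bahr--Esseen type.

Theorem \ref{main} is proved in Section \ref{tools} and the first lines of Section \ref{proofs}; nothing that comes later is needed for it. The rest of Section \ref{proofs} gives Corollary \ref{cor} and Theorem \ref{super}, and Section \ref{variants} treats bounded and Lipschitz jets. We do not revisit \cite[Theorem 6.1]{AM}, which is derived there from the bounded case by a partition of unity.

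\section{Three elementary tools}\label{tools}

Because $\omega$ is concave and nondecreasing, $\omega(t)/t$ is nonincreasing, $\varphi$ is convex, and
\begin{equation}\label{elem}
\tfrac12 t\,\omega(t)\le\varphi(t)\le t\,\omega(t/2),\qquad 2\varphi(t)\le\varphi(2t)\le4\varphi(t).
\end{equation}
The first lemma is the standard link between Taylor estimates and the class $C^{1,\omega}$.

\begin{lemma}\label{taylor}
Let $X$ be a Banach space, $u:X\to\R$ a differentiable function, and $L\in[0,\infty)$.
\begin{enumerate}
\item If $M_\omega(Du)\le L$, then $u\in\cS_{L\varphi}$.
\item If $u\in\cS_{L\varphi}$, then $A(u,Du)\le L$ and $M_\omega(Du)\le3L$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), integrate $\langle Du(x+th)-Du(x),h\rangle$ over $t\in[0,1]$. For (2), let $u\in\cS_\theta$ and put $T_y(x):=u(y)+\langle Du(y),x-y\rangle$. Comparing $T_y(x)$ and $T_z(x)$ with $u(x)$ gives
$$
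|T_y(x)-T_z(x)|\le\theta(\|x-y\|)+\theta(\|x-z\|).
$$
Evaluate $T_y-T_z$ at the two points $x=\frac{y+z}2\pm v$ and subtract. This yields
\begin{equation}\label{grad}
\langle Du(y)-Du(z),v\rangle\le\theta\bigl(\bigl\|v+\tfrac{y-z}2\bigr\|\bigr)+\theta\bigl(\bigl\|v-\tfrac{y-z}2\bigr\|\bigr)\qquad\text{for all } v\in X.
\end{equation}
For $\theta=L\varphi$, the first of these two inequalities says that $A(u,Du)\le L$. The second, with $\|v\|=d:=\|y-z\|>0$, gives $\|Du(y)-Du(z)\|_*\le2L\varphi(3d/2)/d\le3L\omega(d)$.
\end{proof}

The set $\cS_\theta$ is convex, and it is stable under translations of the variable, change of sign, and addition of continuous affine functions. The next lemma, which is the heart of the proof, shows that a subfamily with a lower bound in $\cS_\theta$ has a greatest one.

\begin{lemma}\label{envelope}
Let $X$ be a Banach space, $\emptyset\ne\cV\subset\cS_\theta$, and assume that
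$$
\cU:=\{u\in\cS_\theta\,:\,u\le v\ \text{ for all } v\in\cV\}
$$
is nonempty. Then the pointwise supremum $F:=\sup_{u\in\cU}u$ belongs to $\cS_\theta$.
\end{lemma}

\begin{proof}
Fix $x\in X$ and $v_0\in\cV$. Since $F\le v_0$, the function $F$ is finite. Choose $u_n\in\cU$ with $u_n(x)\to F(x)$. For every $h\in X$,
$$
u_n(x)+\langle Du_n(x),h\rangle-\theta(\|h\|)\le u_n(x+h)\le F(x+h)\le v_0(x+h).
$$
As $v_0\in\cS_\theta$ is bounded on the unit ball around $x$, the sequence $(Du_n(x))$ is bounded. It therefore has a weak$^*$ cluster point $\xi\in X^*$, and
\begin{equation}\label{below}
F(x+h)\ge F(x)+\langle\xi,h\rangle-\theta(\|h\|)\qquad\text{for all } h\in X.
\end{equation}

Now fix $h\in X$ and $t>0$, and put $c:=t\theta(\|h\|)+\theta(t\|h\|)$. If we expand a function $v\in\cV$ at any point $z$, the linear terms cancel and we get
$$
t\,v(z+h)+v(z-th)\le(1+t)v(z)+c.
$$
Hence, for all $u,\tilde u\in\cU$, the function
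$$
w(z):=\frac{t\,u(z+h)+\tilde u(z-th)-c}{1+t}
$$
lies below every $v\in\cV$. It also belongs to $\cS_\theta$, being a convex combination of translates of $u$ and $\tilde u$ minus a constant. So $w\in\cU$, and $w(x)\le F(x)$. Taking the supremum over $u$ and $\tilde u$, we find
$$
tF(x+h)+F(x-th)\le(1+t)F(x)+c.
$$
Bound $F(x-th)$ from below by \eqref{below} and divide by $t$:
$$
F(x+h)\le F(x)+\langle\xi,h\rangle+\theta(\|h\|)+\frac{2\theta(t\|h\|)}{t}.
$$
The last term tends to $0$ as $t\to0^+$. Together with \eqref{below}, this gives $|F(x+h)-F(x)-\langle\xi,h\rangle|\le\theta(\|h\|)$ for all $h$. Since $\theta(t)=o(t)$, the function $F$ is differentiable at $x$ with $DF(x)=\xi$, and so $F\in\cS_\theta$.
\end{proof}

The Hilbert structure enters through the following lemma.

\begin{lemma}\label{kernel}
On a Hilbert space, the function $K(x):=\varphi(|x|)$ satisfies
$$
|\nabla K(a)-\nabla K(b)|\le2\,\omega\bigl(|a-b|/2\bigr)\qquad\text{for all } a,b.
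$$
Consequently $K\in\cS_{4\varphi(\cdot/2)}$.
\end{lemma}

\begin{proof}
We have $\nabla K(x)=\omega(|x|)\,x/|x|$ for $x\neq0$, and $\nabla K(0)=0$. Fix $a\ne b$, and let $0=r_0<r_1<\dots<r_k$ be the distinct numbers among $0$, $|a|$, $|b|$, $|a-b|/2$. The piecewise affine function that interpolates $\omega$ at these points and is constant beyond $r_k$ is concave and nondecreasing. It thus equals $\sum_{i=1}^kc_i\min\{t,r_i\}$, where $c_i\ge0$ is the drop of its slope at $r_i$. Therefore
$$
\nabla K(x)=\sum_{i=1}^kc_i\,\pi_i(x)\qquad\text{for } x\in\{a,b\},
$$
where $\pi_i(x)=\min\{|x|,r_i\}\,x/|x|$, $\pi_i(0)=0$, is the nearest point projection onto the closed ball $B(0,r_i)$. This map is $1$-Lipschitz and its range has diameter at most $2r_i$. Hence
$$
|\nabla K(a)-\nabla K(b)|\le\sum_{i=1}^kc_i\min\{|a-b|,2r_i\}=2\,\omega\bigl(|a-b|/2\bigr).
$$
The last assertion is Lemma \ref{taylor}(1) for the modulus $2\omega(\cdot/2)$, whose primitive is $4\varphi(\cdot/2)$.
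\end{proof}

\section{Proofs of the main results}\label{proofs}

\begin{proof}[\bf Proof of Theorem \ref{main}]
If $F\in C^{1,\omega}(X)$ extends the jet, then $A(f,G)\le A(F,\nabla F)\le M_\omega(\nabla F)$ by Lemma \ref{taylor}.

Conversely, let $M=A(f,G)<\infty$. By Lemma \ref{kernel}, the barriers
$$
\psi_y^\pm:=P_y\pm M\varphi(|\cdot-y|),\qquad y\in E,
$$
belong to $\cS_\theta$, and \eqref{A} says exactly that $\psi_z^-\le\psi_y^+$ for all $y,z\in E$. So Lemma \ref{envelope} applies to $\cV=\{\psi_y^+:y\in E\}$, with every $\psi_z^-$ in $\cU$. The function \eqref{F} thus belongs to $\cS_\theta$ and satisfies $\psi_y^-\le F\le\psi_y^+$, that is,
$$
|F(x)-P_y(x)|\le M\varphi(|x-y|)\qquad\text{for all } x\in X,\ y\in E.
$$
Hence $F(y)=f(y)$ and $\nabla F(y)=G(y)$. Finally, $\theta\le2M\varphi$ by \eqref{elem}, and $\theta=2^{1-\alpha}M\varphi$ when $\omega(t)=t^\alpha$. Lemma \ref{taylor}(2) now gives $F\in C^{1,\omega}(X)$ and both bounds for $A(F,\nabla F)$.
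\end{proof}

To deal with \eqref{W} we use the following comparison, essentially \cite[Proposition 3.1(1),(2)]{AM}.

\begin{lemma}\label{intrinsic}
Let $X$ be a Banach space and $M>0$. If \eqref{A} holds, then \eqref{W} holds with constant $2M$. If \eqref{W} holds with constant $M$, then \eqref{A} holds with $\omega$ replaced by the modulus $2\omega(2\,\cdot)$, that is, with $\varphi(2\,\cdot)$ in place of $\varphi$.
\end{lemma}

\begin{proof}
With $m:=(y+z)/2$ we have
$$
P_z(x)-P_y(x)=f(z)-f(y)-\tfrac12\langle G(y)+G(z),z-y\rangle+\langle G(z)-G(y),x-m\rangle.
$$
By the definition of $\varphi^*$, condition \eqref{W} is therefore equivalent to
$$
P_z(x)-P_y(x)\le M\bigl[\varphi(\|y-z\|)+2\varphi(\|x-m\|)\bigr]\qquad\text{for all } x\in X,\ y,z\in E.
$$
Put $p:=\|x-y\|$ and $q:=\|x-z\|$. Since $p,q\le\|x-m\|+\frac12\|y-z\|$, convexity and \eqref{elem} give
$$
\varphi(p)+\varphi(q)\le\varphi(\|y-z\|)+\varphi(2\|x-m\|)\le2\bigl[\varphi(\|y-z\|)+2\varphi(\|x-m\|)\bigr].
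$$
Since $\|y-z\|\le p+q$ and $\|x-m\|\le(p+q)/2$, they also give
$$
\varphi(\|y-z\|)+2\varphi(\|x-m\|)\le2\varphi(p+q)\le\varphi(2p)+\varphi(2q).\qedhere
$$
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{cor}]
Let $M$ and $\theta$ be as in Theorem \ref{main}, and let $d:=|y-z|>0$. The function $s\mapsto\theta(\sqrt s)$ is concave, because $\omega(t)/t$ is nonincreasing. So \eqref{grad} and the parallelogram law give, on taking the supremum over $|v|=r$,
$$
|\nabla F(y)-\nabla F(z)|\le\frac2r\,\theta\Bigl(\sqrt{r^2+d^2/4}\Bigr)\qquad\text{for all } r>0.
$$
For $r=\sqrt{15}\,d/2$ the right side is $\frac{16}{\sqrt{15}}M\varphi(d)/d\le\frac{16}{\sqrt{15}}M\omega(d/2)$, which proves (1). For $\omega(t)=t^\alpha$ we have $\theta(t)=2^{1-\alpha}Mt^{1+\alpha}/(1+\alpha)$, and the choice $r=d/(2\sqrt\alpha)$ proves (2). Part (3) follows from Lemma \ref{intrinsic}, Theorem \ref{main}, and part (1) applied to the modulus $2\omega(2\,\cdot)$.
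\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{super}]
Only Lemma \ref{kernel} needs a substitute. We claim that $K:=\varphi(\|\cdot\|)$ belongs to $\cS_{3C\varphi}$.

Let $N:=\|\cdot\|^{1+\alpha}$. Taking $\lambda=1/2$ in \eqref{smooth} gives $N(a+h)+N(a-h)-2N(a)\le C\|h\|^{1+\alpha}$. This shows that the continuous convex function $N$ is Fr\'echet differentiable and, with $a=0$, that $C\ge2$. Taking $x=a+h$ and $y=a$ in \eqref{smooth}, dividing by $\lambda$ and letting $\lambda\to0^+$, we get
\begin{equation}\label{N}
N(a+h)-N(a)-\langle DN(a),h\rangle\le C\|h\|^{1+\alpha}.
\end{equation}
The function $K$ is convex and differentiable, with $\|DK(a)\|_*\le\omega(\|a\|)$. In particular the remainder $R:=K(a+h)-K(a)-\langle DK(a),h\rangle$ is nonnegative. If $\|a\|\le\|h\|$, then by \eqref{elem}
$$
R\le\varphi(2\|h\|)+\|h\|\,\omega(\|h\|)\le6\varphi(\|h\|)\le3C\varphi(\|h\|).
$$
If $\|a\|>\|h\|>0$, write $K=\Phi\circ N$ with $\Phi(t^{1+\alpha})=\varphi(t)$. The function $\Phi$ is concave, since $\Phi'(t^{1+\alpha})=\omega(t)/((1+\alpha)t^\alpha)$ is nonincreasing. Its tangent line at $N(a)$ and \eqref{N} give
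$$
R\le\Phi'(N(a))\,C\|h\|^{1+\alpha}\le C\,\frac{\omega(\|a\|)}{\|a\|^\alpha}\,\|h\|^{1+\alpha}\le C\|h\|\,\omega(\|h\|)\le2C\varphi(\|h\|).
$$
This proves the claim.

The proof of Theorem \ref{main} can now be repeated with $\theta=3C\,A(f,G)\,\varphi$, and Lemma \ref{taylor}(2) gives $M_\omega(DF)\le9C\,A(f,G)$. The assertions about \eqref{W} follow from Lemma \ref{intrinsic}, because the modulus $2\omega(2\,\cdot)$ satisfies the hypothesis of the theorem and is at most $4\omega$.
\end{proof}

\section{The bounded and Lipschitz cases}\label{variants}

We finish by recovering \cite[Theorems 4.1, 4.2 and 5.1]{AM}. As in that paper, we truncate the barriers in the bounded case and the modulus in the Lipschitz case. Here $X$ is a Hilbert space, and $C_\omega$ denotes a constant that depends only on $\omega$.

\begin{theorem}
Fix $A\in[0,\infty)$. To every bounded jet $(f,G)$ on $E$ with $A(f,G)\le A$ one can assign an extension $F$ such that
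$$
\|F\|_\infty+\|\nabla F\|_\infty+M_\omega(\nabla F)\le C_\omega\bigl(\|f\|_\infty+\|G\|_\infty+A\bigr).
$$
If $A>0$, the map $(f,G)\mapsto(F,\nabla F)$ is continuous for the uniform norms on $E$ and on $X$.
\end{theorem}

\begin{proof}
Put $B:=\|f\|_\infty+\|G\|_\infty$ and $M:=A+2B/\varphi(1)$, and define $\theta$ and $\psi_y^\pm$ as before with this $M$. If $|x-y|\ge1$, then $|P_y(x)|\le B|x-y|$ and $M\varphi(|x-y|)\ge2B|x-y|$, so $\psi_y^+(x)\ge B$ and $\psi_y^-(x)\le-B$. If $|x-y|<1$, then $|P_y(x)|\le B$. Thus $\psi_y^+\ge-B$ and $\psi_y^-\le B$ everywhere.

Apply Lemma \ref{envelope} to $\cV=\{\psi_y^+:y\in E\}\cup\{B\}$. The family $\cU$ contains every $\psi_z^-$ and the constant $-B$, so we obtain an extension $F\in\cS_\theta\subset\cS_{2M\varphi}$ with $|F|\le B$. The required bound follows from Lemma \ref{taylor}(2) and the case $s=1$ of the inequality
\begin{equation}\label{interp}
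\|\nabla u\|_\infty\le\frac{2\|u\|_\infty+L\varphi(s)}{s}\qquad(u\in\cS_{L\varphi},\ s>0),
\end{equation}
which is immediate from the definition of $\cS_{L\varphi}$.

Now let $A>0$. The numbers $B$ and $M\ge A$ depend continuously on the jet. So does the bounded function $g:=\inf_{v\in\cV}v$, in the uniform norm, because only the points $y\in E$ with $|x-y|<1$ affect $g(x)$. Moreover,
$$
F/M=\sup\{u\in\cS_{4\varphi(\cdot/2)}\,:\,u\le g/M\}.
$$
The right side is a $1$-Lipschitz function of $g/M$ for the uniform norm, since it is monotone and commutes with the addition of constants. Hence uniform convergence of jets $(f_n,G_n)\to(f,G)$ implies $\|F_n-F\|_\infty\to0$. By \eqref{interp} applied to $F_n-F$, we then have $\limsup_n\|\nabla F_n-\nabla F\|_\infty\le4M\varphi(s)/s$ for every $s>0$, and we let $s\to0^+$.
\end{proof}

\begin{theorem}
A jet $(f,G)$ on $E$ has a Lipschitz extension $F\in C^{1,\omega}(X)$ if and only if $A(f,G)$, $\lip(f)$ and $\|G\|_\infty$ are finite. One can then take
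$$
A(F,\nabla F)+\lip(F)\le C_\omega\bigl(A(f,G)+\lip(f)+\|G\|_\infty\bigr).
$$
\end{theorem}

\begin{proof}
The necessity is clear. For the sufficiency, consider the bounded modulus $\tilde\omega:=\min\{\omega,\omega(1)\}$. Its primitive $\tilde\varphi\le\varphi$ agrees with $\varphi$ on $[0,1]$. Put $L:=\lip(f)+\|G\|_\infty$. If $r:=\max\{|x-y|,|x-z|\}>1$, then
$$
P_z(x)-P_y(x)\le2Lr\le2L\tilde\varphi(r)/\varphi(1).
$$
So \eqref{A} holds for $\tilde\varphi$ with $M:=\max\{A(f,G),2L/\varphi(1)\}$. Theorem \ref{main}, applied to $\tilde\omega$, gives an extension $F\in\cS_{2M\tilde\varphi}\subset\cS_{2M\varphi}$. By Lemma \ref{taylor}(2) we have $A(F,\nabla F)\le2M$ and $M_{\tilde\omega}(\nabla F)\le6M$. Comparing $\nabla F$ with its value at a point of $E$, we conclude that $\lip(F)\le\|G\|_\infty+6M\omega(1)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ALM} D. Azagra, E. Le Gruyer and C. Mudarra, \emph{Explicit formulas for $C^{1,1}$ and $C^{1,\omega}_{\rm conv}$ extensions of $1$-jets in Hilbert and superreflexive spaces}, J. Funct. Anal. 274 (2018), 3003--3032.

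\bibitem{AM} D. Azagra and C. Mudarra, \emph{$C^{1,\omega}$ extension formulas for $1$-jets on Hilbert spaces}, Adv. Math. 389 (2021), 107928; arXiv:1912.13317. Statement numbers refer to the arXiv text.

\bibitem{DHLL} A. Daniilidis, M. Haddou, E. Le Gruyer and O. Ley, \emph{Explicit formulas for $C^{1,1}$ Glaeser--Whitney extensions of $1$-Taylor fields in Hilbert spaces}, Proc. Amer. Math. Soc. 146 (2018), 4487--4495.

\bibitem{DZ} J. Duda and L. Zaj\'\i\v cek, \emph{Semiconvex functions: representations as suprema of smooth functions and extensions}, J. Convex Anal. 16 (2009), 239--260.

\bibitem{Glaeser} G. Glaeser, \emph{\'Etude de quelques alg\`ebres tayloriennes}, J. Analyse Math. 6 (1958), 1--124.

\bibitem{JKZ} M. Johanis, V. Kry\v stof and L. Zaj\'\i\v cek, \emph{On Whitney-type extension theorems on Banach spaces for $C^{1,\omega}$, $C^{1,+}$, $C^{1,+}_{\rm loc}$, and $C^{1,+}_{\rm B}$-smooth functions}, arXiv:2305.19995.

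\bibitem{Krystof} V. Kry\v stof, \emph{Generalized versions of Ilmanen lemma: insertion of $C^{1,\omega}$ or $C^{1,\omega}_{\rm loc}$ functions}, Comment. Math. Univ. Carolin. 59 (2018), 223--231.

\bibitem{KZ} V. Kry\v stof and L. Zaj\'\i\v cek, \emph{Functions on a convex set which are both $\omega$-semiconvex and $\omega$-semiconcave}, J. Convex Anal. 29 (2022), 837--856; arXiv:2103.00524.

\bibitem{LeGruyer} E. Le Gruyer, \emph{Minimal Lipschitz extensions to differentiable functions defined on a Hilbert space}, Geom. Funct. Anal. 19 (2009), 1101--1118.

\bibitem{Pinelis} I. Pinelis, \emph{Best possible bounds of the von Bahr--Esseen type}, Ann. Funct. Anal. 6 (2015), no. 4, 1--29; arXiv:1008.5350.

\bibitem{Pisier} G. Pisier, \emph{Martingales with values in uniformly convex spaces}, Israel J. Math. 20 (1975), 326--350.

\bibitem{VNC} A. A. Vladimirov, Yu. E. Nesterov and Yu. N. Chekanov, \emph{Uniformly convex functionals} (Russian), Vestnik Moskov. Univ. Ser. XV Vychisl. Mat. Kibernet. (1978), no. 3, 12--23.

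\bibitem{Wells} J. C. Wells, \emph{Differentiable functions on Banach spaces with Lipschitz derivatives}, J. Differential Geometry 8 (1973), 135--152.

\bibitem{Whitney} H. Whitney, \emph{Analytic extensions of differentiable functions defined in closed sets}, Trans. Amer. Math. Soc. 36 (1934), 63--89.

\end{thebibliography}

\end{document}
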